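# A three-price auction gives (√3 − 1)-EFR allocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Hajiaghayi, Latifian, Seddighin and Yami proved that, for additive valuations, one can compute in polynomial time an allocation that is envy-free up to a random good (EFR) within a factor $\sqrt3-1>0.73$. We give a short, self-contained proof of this theorem. Their Nash social welfare matching and envy-ranks are replaced by a greedy auction in which each good is sold at most three times. Their nine-case analysis is replaced by three one-line estimates.

## 1. Introduction

There are $n$ agents and $m$ indivisible goods. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$, and values a bundle $B$ at $v_i(B)=\sum_{g\in B}v_i(g)$. An *allocation* $(A_1,\dots,A_n)$ is a partition of all the goods into $n$ possibly empty bundles. An agent *envies* a bundle if she values it strictly more than her own.

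If a uniformly random good is deleted from a nonempty bundle $B$, each good survives with probability $1-1/|B|$. The expected remaining value to agent $i$ is therefore $(1-1/|B|)\,v_i(B)$. An allocation is *$\alpha$-EFR* if

$$v_i(A_i)\ \ge\ \alpha\Bigl(1-\frac1{|B|}\Bigr)v_i(B)$$

for every agent $i$ and every nonempty bundle $B$ of the allocation.

**Theorem** (Farhadi et al. [1]). *For additive valuations, a $(\sqrt3-1)$-EFR allocation always exists and can be computed in polynomial time.*

### Previous work

To our knowledge, $\sqrt3-1$ is still the best factor known for EFR, and the proof in [1] is the only one available. It is the guarantee quoted in the survey [5] and, in December 2026, in [6].

For the stronger notion of envy-freeness up to any good (EFX), Amanatidis, Markakis and Ntokos [2] obtained the factor $(\sqrt5-1)/2$, and a recent preprint of Prakash HV [7] obtains $1/\sqrt2$. Both factors are below $0.73$, so neither result gives the theorem.

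The proof in [1] starts from a matching of agents to goods that maximizes the product of the values. It defines an agent's *envy-rank* as the largest product of envy ratios along a path ending at her, and uses exchanges along cycles and paths to bound values in terms of ranks. It then divides the agents into three groups by rank and lets them pick further goods in a topological order of the envy graph. Fairness is checked for each of the nine ordered pairs of groups, two of which split into subcases. Finally, the envy-cycle elimination of Lipton et al. [3] allocates the remaining goods.

### What is new

The contribution is a simpler proof of the same theorem.

1. **No optimal matching is needed.** A greedy auction with three prices replaces the matching, the envy-ratio graph, the envy-ranks, the exchange arguments and the topological order. The one inequality we need from the auction is its buying rule.
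2. **The fairness check takes three estimates.** They cover all agents at once.

The proof uses no outside result. It never divides by a value, so zero values need no special treatment.

### What is borrowed

From [1] we keep the plan of first building bundles of one, two or three goods, and the thresholds $2$ and $1+\sqrt3$. The final phase and its analysis are standard [1, 3, 4], and we include them in full.

The auction extends the preprocessing step of [2]. There an agent may take another agent's good, permanently, if she values it at more than $(1+\sqrt5)/2$ times her best free good. Ascending auctions for assignment problems are classical [8, 9], and envy-ranks are interpreted as prices in [7].

## 2. The algorithm

Put $t=1+\sqrt3$. We use only that $2<t<3$ and

$$\frac43\ <\ \frac t2\ =\ 1+\frac1t\ =\ \frac1{\sqrt3-1}. \tag{1}$$

We may assume $m\ge 3n$. Otherwise, add dummy goods that everyone values at zero, and delete them at the end. Deleting them changes no value and cannot increase any factor $1-1/|B|$.

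A good is *free* if nobody holds it. Initially every good is free and has price $1$. Ties are broken arbitrarily.

> **Auction.** While some agent $i$ holds nothing, she buys a good $g$ that maximizes $v_i(g)/\mathrm{price}(g)$ among all goods of finite price. The previous holder of $g$, if any, loses it. The price of $g$ then rises one step along
> $$1\ \to\ 2\ \to\ t\ \to\ \infty .$$
> At the end, let $h_i$ be the good held by agent $i$, and let $q_i\in\{1,2,t\}$ be the price she paid in her last purchase.
>
> **Draft.** In round $r=1,2$, each agent with $q_i\le r$ picks her favorite free good and adds it to her bundle. Within a round, agents pick in the reverse order of their last purchases.
>
> **Completion.** While free goods remain, do the following. If some bundle is envied by nobody, add a free good to it. Otherwise, find a cycle of agents in which each envies the bundle of the next, and give each of them that bundle.

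Let $S_i$ be the bundle of agent $i$ at the end of the draft. There are three possibilities.

| Price paid, $q_i$ | Final price of $h_i$ | Agent $i$ picks in | Size of $S_i$ |
|:-:|:-:|:-:|:-:|
| $1$ | $2$ | rounds 1 and 2 | 3 |
| $2$ | $t$ | round 2 | 2 |
| $t$ | $\infty$ | neither round | 1 |

**Termination and running time.** During the auction, a good that has been sold always has a holder, and nobody holds two goods. So at most $n$ goods are ever sold, and a good of price $1$ is always available. Each good is sold at most three times, so the auction stops after at most $3n$ sales. It leaves at least $2n$ free goods, which is enough for the draft. These two phases take $O(nm)$ operations.

In the completion, suppose every bundle is envied. Moving repeatedly from an agent to someone who envies her bundle eventually repeats an agent, and this yields the required cycle. Rotating along the cycle changes no bundle, harms nobody, and helps the agents on the cycle. It therefore reduces the number of pairs (agent, bundle she envies). Hence at most $n^2$ rotations occur before each addition of a good.

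For rational input, a comparison involving $t$ asks for the sign of $x+y\sqrt3$ with $x,y$ rational, which is decided exactly by squaring. So the algorithm runs in polynomial time.

## 3. The proof of fairness

**Lemma.** *For all agents $i$ and $j$:*

1. *$v_i(g)\le v_i(S_i)/t$ for every good $g$ that is free after the draft;*
2. *$v_i(S_j)\le t\,v_i(S_i)$ if $|S_j|=2$;*
3. *$v_i(S_j)\le 2\,v_i(S_i)$ if $|S_j|=3$.*

*Proof.* Fix $i$ and put $a=v_i(h_i)/q_i$. By the buying rule, for every finite $p$,

$$v_i(g)\le p\,a\qquad\text{if $g$ cost at most $p$ when $i$ made her last purchase.} \tag{2}$$

Prices never fall, so (2) applies whenever the final price of $g$ is $p$. In particular, every good unsold in the auction is worth at most $a$ to $i$. This includes every good picked in the draft.

**Part 1.** We have $v_i(h_i)=q_ia\ge q_i\,v_i(g)$. Each of the $|S_i|-1$ goods that $i$ picked is worth at least $v_i(g)$ to her, because $g$ was free. Thus

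$$v_i(S_i)\ \ge\ \bigl(q_i+|S_i|-1\bigr)\,v_i(g)\ \ge\ t\,v_i(g),$$

since by the table the coefficient is $3$, $3$ or $t$.

**Parts 2 and 3.** If $q_i=1$, let $b$ be the value to $i$ of her round-1 pick. If $q_i\ge2$, let $b=a$. In both cases

$$v_i(S_i)\ \ge\ a+b. \tag{3}$$

Call a pick *early* if $q_i=1$ and the pick comes before $i$'s round-1 pick. No round-2 pick is early. A pick that is not early is worth at most $b$ to $i$: either $b=a$, or the good was still free when $i$ picked in round 1.

- Suppose $|S_j|=2$. Then $h_j$ has final price $t$ and $j$ picks only in round 2, so
$$v_i(S_j)\ \le\ ta+b\ \le\ t(a+b).$$

- Suppose $|S_j|=3$ and $j$'s first pick is not early. Then $h_j$ has final price $2$, so
$$v_i(S_j)\ \le\ 2a+b+b\ =\ 2(a+b).$$

- Suppose $|S_j|=3$ and $j$'s first pick is early. The draft reverses the order of purchase, so $j$ bought $h_j$, at price $1$, after $i$'s last purchase. Hence (2) applies to $h_j$ with $p=1$, and
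$$v_i(S_j)\ \le\ a+a+b\ \le\ 2(a+b).$$

Together with (3), these estimates prove parts 2 and 3. ∎

**Proof of the theorem.** Let $(A_1,\dots,A_n)$ be the output. Fix an agent $i$ and a bundle $B$ of the output. By (1), it suffices to show that

$$\Bigl(1-\frac1{|B|}\Bigr)v_i(B)\ \le\ \frac t2\,v_i(A_i). \tag{4}$$

Agent $i$'s value for her own bundle never decreases during the completion. In particular, $v_i(S_i)\le v_i(A_i)$.

Suppose the completion added no good to $B$. Then $B=S_j$ for some $j$. By the lemma, according as $|B|$ is $1$, $2$ or $3$, the left side of (4) is at most

$$0,\qquad \frac t2\,v_i(S_i),\qquad\text{or}\qquad \frac43\,v_i(S_i).$$

Since $4/3<t/2$, inequality (4) follows.

Otherwise, let $g$ be the last good added to $B$. Nobody envied $B\setminus\{g\}$ just before that addition, so $v_i(B\setminus\{g\})\le v_i(A_i)$. By part 1 of the lemma and (1),

$$v_i(B)\ \le\ \Bigl(1+\frac1t\Bigr)v_i(A_i)\ =\ \frac t2\,v_i(A_i),$$

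and (4) follows again. ∎

**Remark.** The output is also envy-free up to one good (EF1): any envy for a bundle disappears when a suitable good is removed from it. If the completion enlarged the bundle, remove the last good added. If the bundle is some $S_j$, remove $h_j$. In the notation of the lemma, what remains of $S_j$ is at most one round-1 pick, worth at most $a$ to $i$, and at most one round-2 pick, worth at most $b$. By (3), agent $i$ does not envy it.
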